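\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{oprob}{Open Problem}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{cproof}{\noindent\emph{Proof of the claim.}}{\hfill$\diamondsuit$\medskip}
\newcommand{\se}{\subseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\ov}{\overline}
\newcommand{\chap}[1]{\refstepcounter{section}\section*{Chapter \thesection. #1}}

\title{Canonical Decompositions of 3-Connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
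\maketitle

\begin{abstract}
Every finite 3-connected matroid splits in a unique way, along its totally-nested tri-separations, into pieces that are quasi 4-connected or are daisies or anemones made of segments, cosegments and marker lines. This solves a problem of Carmesin and Kurkofka, who found such a decomposition for graphs. The decomposition is invariant under duality and yields an exact description of all 3-separations, whereas the tree of Oxley, Semple and Whittle describes the non-sequential ones up to equivalence. The core of the proof needs only submodularity, so it also decomposes prime graphs along their cuts of rank two.
\end{abstract}

\section*{Introduction}

Many arguments about matroids begin by passing to the 3-connected case. What makes this step painless is the theorem of Cunningham and Edmonds~\cite{CE}: cutting a connected matroid at those 2-separations that cross no other 2-separation leaves only 3-connected matroids, circuits and cocircuits. No choices are involved, and all 2-separations can be read off from the resulting tree.

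The same recipe fails one level higher. Glue two large binary projective geometries along a line. The resulting matroid is 3-connected and visibly consists of two pieces. Yet each of its 3-separations is crossed by a triangle, so the recipe makes no cut at all.

For graphs, Carmesin and Kurkofka~\cite{CK} overcame this kind of obstacle with \emph{tri-separations}, whose separators may contain edges as well as vertices. They proved that the totally-nested nontrivial tri-separations cut every 3-connected graph into quasi 4-connected graphs, wheels and (thickened) $K_{3,m}$'s, and they asked for an extension to 3-connected matroids \cite[Chapter~3]{CK}. Their proof deletes a vertex common to two crossing separators and applies Tutte's decomposition to the rest, which has no counterpart in a general matroid. We obtain the extension by another route.

All matroids and graphs in this paper are finite. Let $M$ be a 3-connected matroid on $E$, and let $\lambda(X)=r(X)+r(E-X)-r(M)$. We call $X$ \emph{tight} if $\lambda(X)\le 2$, that is, if $X$ is 3-separating. For tight $X$ put
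\[
\partial X:=\{\,e\in E-X : X+e\text{ is tight}\,\}.
\]

\begin{dfn}[Tri-separation]
A \emph{tri-separation} is a partition $(A,S,B)$ of $E$ in which the \emph{sides} $A$ and $B$ are nonempty and tight, and the possibly empty \emph{separator} $S$ satisfies $\partial A=S=\partial B$. Its \emph{resolutions} are the sets $A\cup S'$ with $S'\se S$.
\end{dfn}

This is a variant of the definition proposed in~\cite{CK}, where $S$ is required to be maximal. Our version has nontriviality built in, and for cycle matroids it gives exactly the nontrivial tri-separations of the graph (Proposition~\ref{graphs}). In the example above, the common line is the separator of a tri-separation.

Two tri-separations are \emph{nested} if a side of one is contained in a side of the other, and otherwise they \emph{cross}. Let $N(M)$ be the set of \emph{totally-nested} tri-separations, those which cross no tri-separation. They are the oriented edges of a tree $\Tcal(M)$. The \emph{torso} at a node is obtained by replacing each branch at that node, together with its separator, by a single \emph{marker}. A marker should be pictured as a line, just as the markers of Cunningham and Edmonds are points; see Section~\ref{sec:basics}.

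A \emph{segment} is a set of rank at most two, and a \emph{cosegment} is a segment of $M^*$. A subset of a torso is \emph{basic} if it is a single marker, or a segment or cosegment of $M$. A torso is \emph{quasi 4-connected} if for every tight set, the set or its complement is basic.

A \emph{ring} of $M$, or of a torso, is a cyclically ordered partition of the ground set into nonempty \emph{cells} such that every \emph{arc}, meaning every union of consecutive cells, is tight. It is an \emph{anemone} if all unions of cells are tight. It is a \emph{daisy} if every tight union of cells is an arc, apart from sets of at most two elements of $M$ and their complements. Wheels, whirls and swirls are daisies with basic cells. Spikes, $M(K_{3,m})$ and $M^*(K_{3,m})$ are anemones with basic cells.

\begin{main}\label{main1}
Let $M$ be a 3-connected matroid. Every torso $\tau$ of $\Tcal(M)$ is realised by a minor of $M$, and one of the following holds:
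\begin{enumerate}
\item $\tau$ is quasi 4-connected;
\item $\tau$ is a daisy with basic cells;
\item $\tau$ is an anemone with basic cells.
\end{enumerate}
\end{main}

Since $N(M)$ is defined from $\lambda$ alone, the tree commutes with isomorphisms, and $\Tcal(M^*)=\Tcal(M)$.

The tree also accounts for every single 3-separation. This needs one further structure. A \emph{crown} consists of a bipartition $(K,K')$ of $E$ and a matching $z_1m_1,\dots,z_nm_n$ between $K$ and $K'$, with $n\ge3$, such that each $(K-z_i,\{z_i,m_i\},K'-m_i)$ is a tri-separation. We call these the \emph{members} of the crown.

\begin{main}\label{main2}
Let $M$ be a 3-connected matroid with at least nine elements. One can assign to each node of $\Tcal(M)$ at most one anemone, daisy or crown of $M$ so that a set is tight if and only if it or its complement is
\begin{enumerate}
\item a segment or a cosegment,
\item a resolution of an element of $N(M)$,
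\item a union of cells of an assigned anemone, or an arc of an assigned daisy, or
\item a resolution of a member of an assigned crown.
\end{enumerate}
\end{main}

\subsection*{Applications}

For a 3-connected graph $G$, the tree $\Tcal(M(G))$ refines the decomposition tree of~\cite{CK}. The only extra edges come from separators that contain a vertex of degree three (Section~\ref{sec:graphs}).

Most of our proof does not mention ranks. It works for the \emph{3-connected connectivity functions} defined in Section~\ref{sec:ov1}, where \emph{thin} sets take the place of segments and cosegments in the definition of `basic'.

\begin{main}\label{main3}
For every 3-connected connectivity function on at least six elements, each torso of the tree of totally-nested tri-separations is quasi 4-connected or has a ring with basic cells.
\end{main}

The cut-rank function of a connected graph without splits is such a function, and it is invariant under local complementation~\cite{Oum}. So Theorem~\ref{main3} carries Cunningham's split decomposition~\cite{Cun} one level further: it decomposes the prime graphs canonically along cuts of rank two.

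\subsection*{More related work}

The closest result on matroids is due to Oxley, Semple and Whittle~\cite{OSW}. For a 3-connected matroid on at least nine elements, they find a tree that displays a representative of each equivalence class of non-sequential 3-separations. Its shape is essentially unique~\cite{OSW2}, but the representatives have to be chosen, and sequential 3-separations are left out. The equivalence classes themselves were analysed by Hall, Oxley and Semple~\cite{HOS}. Chen and Xiang~\cite{CX} decompose representable 3-connected matroids into sequentially 4-connected and special pieces. Theorems~\ref{main1} and~\ref{main2} need no equivalence, sequentiality condition or representation.

Rings are the flowers of~\cite{OSW}, except that cells may be singletons. The words `anemone' and `daisy' and the idea of refining a flower as far as possible come from that paper; see also \cite{AO,CW}. Corner diagrams with links, interlacing, and the plan of proving an `angry' theorem first are taken from~\cite{CK}. The relaxation to quasi 4-connectivity goes back to Grohe~\cite{Grohe}. Brettell, Carmesin, Huynh, Kroeker, Lehner and Whittle~\cite{BCHKLW} use closely related tri-partitions to connect 4-tangles in matroids with internally 4-connected minors. For graphs, the theorem of~\cite{CK} has been extended to 4-connectivity~\cite{KP} and, in approximate form, to all connectivities~\cite{BCKP}. Set systems with the property in Lemma~\ref{uncross} were studied by Pitois, Haddad, Seba and Togni~\cite{PHST}.

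\subsection*{Organisation of the paper}

After an overview of the proof, Chapter~\ref{ch1} studies crossing tri-separations and proves the Angry Theorem, which covers the case $N(M)=\emptyset$. Chapter~\ref{ch2} proves the three theorems above and compares our decomposition with the one for graphs. Chapter~\ref{ch3} lists what remains open.

\section*{Overview of the proof}

Every tight set that is not essentially a segment or cosegment is a resolution of a tri-separation, its \emph{reduction}. Hence, if no tri-separation passes through a node of $\Tcal(M)$, the torso at that node is quasi 4-connected.

Otherwise two crossing tri-separations pass through the node, and their corner diagram is a ring. We subdivide its cells for as long as we can without cutting a branch. The main task is to show that the reduction of each remaining cell is totally nested. A tri-separation that crosses it would normally allow another subdivision. The Key Lemma (\ref{key}) shows that this fails in only two configurations: one has at most eight elements, and the other is a crown. Neither contains a crossing of the kind we must exclude. So each cell is a branch or is basic, and the ring passes to the torso.

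\chap{An angry theorem for connectivity functions}\label{ch1}

\subsection{Overview of this chapter}\label{sec:ov1}

A \emph{connectivity function} on a finite set $E$ is a submodular map $\lambda\colon2^E\to\mathbb Z$ with $\lambda(\emptyset)=0$, with $\lambda(X)=\lambda(E-X)$ for all $X$, and with $\lambda(\{e\})\le1$ for all $e$. It is \emph{3-connected} if $\lambda(X)\ge\min\{|X|,|E-X|,2\}$ for all $X$. We fix such a $\lambda$ with $|E|\ge6$. Tight sets, tri-separations and rings are defined as in the introduction. Complements of tight sets are tight, and so are all sets of size at most two.

For tight $X$ we write
\[
\ov X:=X\cup\partial X\qquad\text{and}\qquad X^\perp:=E-\ov X .
\]
A tight set $L$ is \emph{thin} if $|E-L|\ge2$ and $|(E-L)^\perp|\le1$. The second condition says that $L-x$ is tight for all but at most one $x\in L$. In particular, tight sets of size at most three are thin.

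\begin{thm}[Angry Theorem]\label{angry}
Suppose that $\lambda$ has no totally-nested tri-separation. Then either every tight set is thin or has a thin complement, or $\lambda$ has a ring whose cells are all thin.
\end{thm}

For matroids, Lemmas~\ref{thin} and~\ref{dichotomy} show that thin sets are segments or cosegments, and that rings are daisies or anemones.

\subsection{Properties of tri-separations}

We shall use the first lemma constantly, and without reference.

\begin{lem}\label{uncross}
Let $X$ and $Y$ be tight. If $|X\cap Y|\ge2$, then $X\cup Y$ is tight. If $X\cup Y$ misses at least two elements of $E$, then $X\cap Y$ is tight.
\end{lem}
\begin{proof}
Let $|X\cap Y|\ge2$. If $X\cup Y$ misses at most one element, it is tight. Otherwise $\lambda(X\cap Y)\ge2$, and submodularity gives $\lambda(X\cup Y)\le2$. The second assertion follows by taking complements.
\end{proof}

\begin{lem}\label{mono}
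Let $X$ be tight with $|X|\ge2$.
\begin{enumerate}
\item Every set between $X$ and $\ov X$ is tight.
\item If $Y\supseteq X$ is tight, then $\ov X\se\ov Y$, and so $Y^\perp\se X^\perp$.
\end{enumerate}
In particular, tight subsets of thin sets are thin.
\end{lem}
\begin{proof}
For (1), take unions of the sets $X+e$ with $e\in\partial X$. For (2), note that $Y+e=Y\cup(X+e)$. The last assertion is (2) applied to the complements.
\end{proof}

A tri-separation $(A,S,B)$ satisfies $B=A^\perp$ and $A=B^\perp$, so it is determined by either side. Its \emph{inverse} is $(B,S,A)$.

\begin{lem}\label{sides}
Let $(A,S,B)$ and $(C,T,D)$ be tri-separations. Then $|A|\ge2$, all resolutions of $(A,S,B)$ are tight, and $\ov A$ is not thin; in particular $|\ov A|\ge4$. Moreover, $A\se C$ if and only if $D\se B$.
\end{lem}
\begin{proof}
If $|A|=1$, then $\partial A=E-A$ and $B=\emptyset$. So $|A|\ge2$, and likewise $|B|\ge2$. The set $\ov A$ is not thin because $(E-\ov A)^\perp=B^\perp=A$. The rest follows from Lemma~\ref{mono}.
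\end{proof}

We write $(A,S,B)\le(C,T,D)$ if $A\se C$.

\begin{lem}[Reduction Lemma]\label{reduction}
Let $X$ be tight with $|X|\ge2$, and suppose that neither $E-X$ nor $\ov X$ is thin. Then $B:=X^\perp$ and $A:=B^\perp$ are the sides of a tri-separation $(A,S,B)$ that has $X$ as a resolution. For every tri-separation $(C,T,D)$,
\[
C\se X\ \Rightarrow\ C\se A\qquad\text{and}\qquad X\se D\ \Rightarrow\ C\se B .
\]
\end{lem}
We call $(A,S,B)$ the \emph{reduction} of $X$.
\begin{proof}
The assumptions say that $|B|\ge2$ and $|A|\ge2$. By Lemma~\ref{mono}(1), $B$ is tight, and so is $B+e$ for each $e\in\partial X$. Thus $\partial X\se\partial B$ and $A\se X$. The same argument, applied to $B$, shows that $A$ is tight and $\partial B\se\partial A$. As $\ov A\se\ov X$ avoids $B$, we get $\partial A=\partial B$. Also $A\se X\se E-B$, so $X$ is a resolution.

If $C\se X$, then $B\se C^\perp=D$ and hence $C=D^\perp\se B^\perp=A$. If $X\se D$, then $C=D^\perp\se X^\perp=B$.
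\end{proof}

The next two lemmas translate these notions for a 3-connected matroid $M$.

\begin{lem}\label{guts}
If $\lambda(X)=2$, then $\partial X=(\cl(X)\cup\cl^*(X))-X$. If $X$ and $Y$ are disjoint with $\lambda(X)=\lambda(Y)=2$, then each $e\in\partial X\cap\partial Y$ lies in exactly one of $\cl(X)\cap\cl(Y)$ and $\cl^*(X)\cap\cl^*(Y)$.
\end{lem}
\begin{proof}
The first assertion follows from $\lambda(X)=r(X)+r^*(X)-|X|$. A circuit and a cocircuit never meet in exactly one element, so $e$ lies neither in $\cl(X)\cap\cl^*(Y)$ nor in $\cl^*(X)\cap\cl(Y)$. This gives the second assertion.
\end{proof}

\begin{lem}\label{thin}
The thin sets of $M$ are the segments and cosegments $L$ with $|E-L|\ge2$.
\end{lem}
\begin{proof}
All subsets of a segment or cosegment are tight, so such sets $L$ are thin. Conversely, let $L$ be thin with $|L|\ge3$. Choose $a\in L$ with $L-a\se\partial(E-L)$. By Lemma~\ref{mono}(1), every subset of $L$ that contains $a$ is tight. A tight triple has $r+r^*=5$, so it is a triangle or a triad but not both.

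Suppose that $\{a,x,y\}\se L$ is a triangle and $\{a,x,w\}\se L$ is a triad. By duality we may assume that $\{a,y,w\}$ is a triangle. Then $\{a,x,w\}$ has rank two, a contradiction. So the triples in $L$ through $a$ are all triangles or all triads.
\end{proof}

\subsection{Corner diagrams and rings}

Let $s=(A,S,B)$ and $t=(C,T,D)$ be tri-separations. They partition $E$ into four \emph{corners} $Q_i$, four \emph{links} $L_i$ and the \emph{centre} $Z$:
\[
\begin{array}{c|ccc}
 & C & T & D\\\hline
A & Q_1 & L_1 & Q_2\\
S & L_4 & Z & L_2\\
B & Q_4 & L_3 & Q_3
\end{array}
\]
Indices are taken modulo four. We put $R_i:=L_{i-1}\cup Q_i\cup L_i$. All symmetries of the square arise from inverting or exchanging $s$ and $t$.

\begin{lem}[Crossing Lemma]\label{crossing}
Suppose that $|E|\ge7$ and that $s$ and $t$ cross. Then, for every $i$:
\begin{enumerate}
\item $|Q_i|\ge2$, or both $L_{i-1}$ and $L_i$ are nonempty; in particular, $|R_i|\ge2$;
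\item $Q_i\cup F$ is tight for every $F\se L_{i-1}\cup L_i\cup Z$;
\item every subset of $L_i\cup Z$ is tight.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Suppose not, say $|Q_2|\le1$ and $L_1=\emptyset$. As $A\not\se C$, we have $Q_2=\{q_2\}$. The set $C+q_2$ is not tight, but it is the union of the tight sets $C$ and $A\cup L_4$. So their intersection $Q_1\cup L_4$ has at most one element. As $|A|\ge2$, it follows that $|Q_1|=1$ and $L_4=\emptyset$.

This is our assumption rotated by one step. Repeating the argument, we find that all links are empty and each $Q_i$ is a singleton $\{q_i\}$. Hence $|Z|\ge3$. For $z\in Z$, the set $\{q_1,q_2,q_3,z\}=(A+z)\cup(D+z)$ is tight. The union of two such sets misses $q_4$ and an element of $Z$. So their intersection $A+q_3$ is tight, contradicting $q_3\in B$.

(2). Say $i=1$. The set $Q_1\cup F$ is the intersection of the resolutions $A\cup(F\cap S)$ and $C\cup(F\cap T)$, whose union misses $R_3$.

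(3). A set $F\se L_i\cup Z$ is the intersection of $Q_i\cup F$ and $Q_{i+1}\cup F$, whose union misses a side of $s$ or $t$.
\end{proof}

A \emph{centred ring} consists of a set $Z$ and a cyclically ordered partition of $E-Z$ into nonempty cells such that $J\cup Z'$ is tight for every arc $J$ and every $Z'\se Z$. Here $\emptyset$ and $E-Z$ count as arcs. Inserting the elements of $Z$ as consecutive singleton cells turns a centred ring into a ring.

Suppose that $|E|\ge7$ and that $s$ and $t$ cross. Their \emph{corner ring} has centre $Z=S\cap T$. Its cells are the nonempty corners and the singletons in the links, in the order $Q_1,L_1,Q_2,\dots,Q_4,L_4$, with each link ordered arbitrarily. This is a centred ring. Indeed, up to complements, each set $J\cup Z'$ is a resolution of $s$ or $t$ or is covered by Lemma~\ref{crossing}(2) or~(3).

To \emph{subdivide} a cell is to replace it by two consecutive nonempty cells so that the result is again a centred ring. A \emph{cut at} a cell $P$ is a partition $(I,I')$ of $E-P$ such that $I-Z$ and $I'-Z$ are arcs with at least two elements each. Then $(I',I)$ is a cut at $P$ as well.

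\begin{lem}[Subdivision Lemma]\label{subdiv}
Let $(I,I')$ be a cut at $P$, and let $P'$ be a nonempty proper subset of $P$ such that $P'\cup I$ is tight. Then $P$ can be subdivided into $P'$ and $P-P'$, with $P'$ next to $I-Z$.
\end{lem}
\begin{proof}
Put $I_0:=I-Z$. Up to complements, the new sets to be checked are $P'\cup J\cup Z'$, where $Z'\se Z$ and $J$ is an arc that avoids $P$ and starts next to $P$ in the direction of $I_0$. Intersecting $P'\cup I$ with $P\cup I_0$ shows that $P'\cup I_0$ is tight, since the union misses $I'$. If $J\supseteq I_0$, take the union of $P'\cup I_0$ with $J\cup Z'$. If $J\se I_0$, intersect the set $P'\cup I_0\cup Z'$ just obtained with $P\cup J\cup Z'$; their union misses $I'-Z$.
\end{proof}

\subsection{Proof of the Angry Theorem}

A cell is \emph{large} if it has at least two elements. We say that a cell $P$ can be subdivided \emph{along} a tri-separation $u$ if it can be subdivided into $P\cap F$ and $P-F$ for some resolution $F$ of $u$.

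\begin{setting}\label{set}
Let $|E|\ge7$, let $s$ and $t$ be crossing tri-separations, and let $\Phi$ be obtained from their corner ring by a sequence of subdivisions. Let $P$ be a large cell of $\Phi$. By symmetry we assume $P\se Q_1$.
\end{setting}

In this setting, Lemma~\ref{mono} gives $\ov P\se\ov A\cap\ov C=R_1\cup Z$. Hence $P^\perp\supseteq B\cup D$, and $E-P$ is not thin. Thus $P$ has a reduction unless $\ov P$ is thin.

Write $Q_1=Q^-\cup P\cup Q^+$, where the arc $Q^-$ precedes $P$ and the arc $Q^+$ follows it. There are two \emph{standard cuts} $(I_1,I_1')$ and $(I_2,I_2')$ at $P$, given by
\[
I_1:=Q^+\cup R_2,\qquad I_2:=Q^-\cup R_4,\qquad I_j':=I_{3-j}\cup Q_3\cup Z .
\]
We note that
\begin{equation}\label{three}
Q_3=\emptyset\quad\Longrightarrow\quad |R_2|\ge3\text{ and }|R_4|\ge3 .
\end{equation}
Indeed, if $Q_3=\emptyset$, then $R_4=B\cup L_4$ and $L_3\neq\emptyset$. So $|R_4|\ge3$ if $L_4\ne\emptyset$, while otherwise $|Q_4|\ge2$ gives the same bound. The case of $R_2$ is symmetric. It follows that $|I_1'|,|I_2'|\ge3$ in all cases.

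\begin{lem}[Key Lemma]\label{key}
Assume Setting~\ref{set}. Let $u=(X,U,Y)$ be a tri-separation such that neither $P$ nor $P^\perp$ is contained in a side of $u$. If $P$ cannot be subdivided along $u$, then one of the following holds:
\begin{enumerate}
\item[(a)] $|E|\le8$, and $P$ consists of one element of $X$ and one element of $Y$;
\item[(b)] $Z=Q_2=Q_4=\emptyset$, all links are singletons, $P=Q_1$, the corner $Q_3$ is a cell, and there are $z\in Q_1$ and $m\in Q_3$ with $U=\{z,m\}$ and $\{X,Y\}=\{R_1-z,\,R_3-m\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Recall that $\ov X=X\cup U$ and $\ov Y=Y\cup U$. Both sets meet $P$ and $P^\perp$.

\begin{claim}\label{c1}
No cut $(I,I')$ at $P$ satisfies both $|\ov X\cap I|\ge2$ and $|\ov Y\cap I'|\ge2$.
\end{claim}
\begin{cproof}
As $P$ is large and lies in no side of $u$, there is a nonempty proper subset $P'$ of $P$ with $X\cap P\se P'\se\ov X\cap P$. Given a cut as in the claim, consider the resolution
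\[
F:=P'\cup(\ov X\cap I)\cup(X\cap I').
\]
The set $F\cup I$ is tight, and its union with $P\cup I$ misses $\ov Y\cap I'$. So the intersection $P'\cup I$ is tight. By Lemma~\ref{subdiv}, $P$ can be subdivided along $u$, a contradiction.
\end{cproof}

\begin{claim}\label{c2}
$|\ov X-P|\ge3$ and $|\ov Y-P|\ge3$.
\end{claim}
\begin{cproof}
Suppose that $|\ov X-P|\le2$, say. Then $|\ov X\cap P|\ge2$ by Lemma~\ref{sides}, so $P\cup\ov X$ is tight. Pick $p\in\ov X\cap P^\perp$. Since $P+p$ is not tight, $\ov X-P=\{p,q\}$ for some $q\ne p$. By Claim~\ref{c1}, every cut at $P$ separates $p$ from $q$. Applied to the two standard cuts, this shows that $p\notin Q_3\cup Z$. So $p\in I_j$ and $q\in I_j'$ for some $j$. The union of $P\cup\ov X$ and $P\cup I_j$ misses $I_j'-q$, which has at least two elements. So their intersection $P+p$ is tight, a contradiction.
\end{cproof}

\begin{claim}\label{c3}
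In every cut at $P$, one of the two parts consists of one element of $X$ and one element of $Y$.
\end{claim}
\begin{cproof}
By Claim~\ref{c2} we may name the parts so that $|\ov X\cap I|\ge2$. Then $|\ov Y\cap I'|\le1$ by Claim~\ref{c1}, so $|\ov Y\cap I|\ge2$ by Claim~\ref{c2}. Claim~\ref{c1} for $(I',I)$ now gives $|\ov X\cap I'|\le1$. As $|I'|\ge2$, the claim follows.
\end{cproof}

Apply Claim~\ref{c3} to the standard cuts. It shows that $P=Q_1$ and that
\[
R_2=\{p,p'\}\quad\text{and}\quad R_4=\{q,q'\},\qquad\text{where }p,q\in X\text{ and }p',q'\in Y .
\]
By~\eqref{three}, $Q_3\neq\emptyset$. If $Z$ were nonempty, or if $Q_3$ contained two cells, there would be a cut at $P$ with both parts of size at least three. So $Z=\emptyset$ and $Q_3$ is a cell. By Claim~\ref{c2}, both $\ov X$ and $\ov Y$ meet $Q_3$, just as both meet $Q_1$.

\begin{claim}\label{c4}
If $\ov X\cap Q_1$ or $\ov Y\cap Q_3$ has at least two elements, then $L_1=\{p\}$, $L_2=\{p'\}$, $L_3=\{q'\}$ and $L_4=\{q\}$. The same holds with $(X,p,q)$ and $(Y,p',q')$ exchanged.
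\end{claim}
\begin{cproof}
We use only the facts displayed above, that $Z=\emptyset$, and that $\ov X$ and $\ov Y$ meet $Q_1$ and $Q_3$. These are symmetric in $X,Y$ and in $Q_1,Q_3$. So assume $|\ov X\cap Q_1|\ge2$.

The union of the resolution $X\cup(U\cap Q_1)$ with the tight set $Q_1\cup R_2$ misses $q'$ and $\ov Y\cap Q_3$. Hence their intersection $(\ov X\cap Q_1)+p$ is tight, and so is its union $Q_1+p$ with $Q_1$. Thus $p\in\ov{Q_1}\cap R_2\se R_1\cap R_2=L_1$. Now $|Q_2|\le1$, so $L_2\ne\emptyset$ by Lemma~\ref{crossing}(1). This forces $L_1=\{p\}$ and $L_2=\{p'\}$. The same argument applies to $R_4$.
\end{cproof}

If each of $\ov X$ and $\ov Y$ meets each of $Q_1$ and $Q_3$ in just one element, then (a) holds. Otherwise, after exchanging $X$ and $Y$ if necessary, the links are as listed in Claim~\ref{c4}. Then $Q_2=Q_4=\emptyset$. The exchanged version of that claim shows that $\ov Y\cap Q_1=\{z\}$ and $\ov X\cap Q_3=\{m\}$ are singletons.

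Now $X\supseteq R_1-z$, so $X+z=X\cup R_1$ is tight. Hence $z\notin Y$, which gives $z\in U$. Similarly $Y\supseteq R_3-m$ and $m\in U$. So (b) holds.
\end{proof}

\begin{cor}\label{nocross}
Assume Setting~\ref{set}, and suppose that $\ov P$ is not thin. If $P$ cannot be subdivided along a tri-separation $u$, then $u$ is nested with the reduction of $P$.
\end{cor}
\begin{proof}
Suppose that $u=(X,U,Y)$ crosses the reduction $(A_P,S_P,B_P)$. Since $A_P\se P$ and $B_P=P^\perp$, the Key Lemma applies.

In case~(a) we have $A_P=P$. Then the corner $A_P\cap X$ is a singleton and the adjacent link $A_P\cap U$ is empty, contradicting Lemma~\ref{crossing}(1).

In case~(b) we have $\ov P=R_1$, so $B_P=R_3$. The set $B_P+z=(R_3-m)\cup U$ is tight, so $z\in S_P$. Hence $A_P$ lies in the side $R_1-z$ of $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{angry}]
The first outcome holds trivially if $|E|=6$, and by Lemma~\ref{reduction} if there is no tri-separation. Otherwise there are two crossing tri-separations. Subdivide their corner ring as often as possible. If $P$ is a large cell and $\ov P$ is not thin, then the reduction of $P$ is totally nested by Corollary~\ref{nocross}. So all cells are thin, and it remains to insert the elements of the centre as cells.
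\end{proof}

\subsection{Daisies and anemones}

The next lemma extends the flower dichotomy of~\cite{OSW} to singleton cells. We use the following fact \cite{CE}; see also the symmetric difference lemma in~\cite{ADP}. Let $F$ and $F'$ be sets with $\lambda\le1$ in a connected matroid, and suppose that $F\cap F'$, $F-F'$, $F'-F$ and the complement of $F\cup F'$ are nonempty. Then $\lambda(F\triangle F')\le1$.

\begin{lem}\label{dichotomy}
In a 3-connected matroid $M$ with at least seven elements, every ring is a daisy or an anemone.
\end{lem}
\begin{proof}
Suppose that the ring is not a daisy. Then some tight union $X$ of cells is not an arc, and both $X$ and $Y:=E-X$ have at least three elements. Let $X_1,Y_1,\dots,X_k,Y_k$ be their maximal arcs in cyclic order, so $k\ge2$.

We first find cells $P\se Y$ and $P'\se X$ and arcs $I,I'$ such that the ring reads $I,P,P',I'$ and $|X\cap I|,|Y\cap I'|\ge2$. If one of the maximal arcs has at least two elements, we may assume that it is $X_1$. After a reflection we may also assume $|Y-Y_1|\ge2$. Let $P$ be the last cell of $Y_1$, let $P'$ be the first cell of $X_2$, and put $I:=X_1\cup(Y_1-P)$. If all maximal arcs are singletons, then $k\ge4$, and we take $P:=Y_2$, $P':=X_3$ and $I:=X_1\cup Y_1\cup X_2$.

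Now $X\cup I$ is tight, and so is its intersection $I\cup P'$ with $I\cup P\cup P'$. Merge $P$ and $P'$ into one cell and apply Lemma~\ref{subdiv}. This shows that exchanging $P$ and $P'$ yields a ring too. List the other cells as $C_1,\dots,C_n$, starting next to $P$, and put $W_j:=C_1\cup\dots\cup C_j$. Then
\[
W_j,\qquad W_j\cup P,\qquad W_j\cup P',\qquad W_j\cup P\cup P'
\]
are tight for $0\le j\le n$. From here on the roles of $P$ and $P'$ are symmetric.

\textbf{Case 1:} both $P$ and $P'$ are large. The tight sets $W_{j-1}\cup P'$ and $E-(W_j\cup P)$ share $P'$. So the complement $P\cup C_j$ of their union is tight. Taking unions of these sets and $P\cup P'$ shows that every union of cells containing $P$ is tight. The other unions of cells are their complements.

\textbf{Case 2:} $P=\{e\}$. Let $W$ be any of the sets $W_j$ or $W_j\cup P'$, and put $W':=E-e-W$. If $|W|,|W'|\ge2$, then by Lemma~\ref{guts} the element $e$ lies in the closures of both $W$ and $W'$, or in both coclosures, but not in all four. By duality we may assume $e\in\cl(I)$. Taking $W=I\cup P'$ shows that $e\in\cl(I')$ too. For every choice of $W$ we have $I\se W$ or $I'\se W'$. So $e\in\cl(W)\cap\cl(W')$ whenever $|W|,|W'|\ge2$. Therefore $\lambda_{M/e}(W)\le1$ in all cases.

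The matroid $M/e$ is connected. For $1<j<n$, the fact above applied to $W_j$ and $W_{j-1}\cup P'$ gives $\lambda_{M/e}(C_j\cup P')\le1$. This also holds for $j=1$ and $j=n$, where $C_j\cup P'$ is $W_1\cup P'$ or the complement of $W_{n-1}$. By submodularity and connectedness, $\lambda_{M/e}\le1$ on all unions of these sets, and hence on all unions of cells other than $P$. So every union of cells is tight in $M$.
\end{proof}

\chap{Decomposing 3-connected matroids}\label{ch2}

\subsection{Basics}\label{sec:basics}

We continue to work with a 3-connected connectivity function $\lambda$ on $|E|\ge6$ elements. Let $N$ be its set of totally-nested tri-separations.

\subsubsection*{Splitting stars}

Ordered by $\le$, the set $N$ is a finite regular tree set. So it is the set of oriented edges of a unique tree $\Tcal$~\cite{Diestel}. We identify a node of $\Tcal$ with its \emph{splitting star} $\sigma=\{r_1,\dots,r_n\}$, the set of incident edges oriented towards it, and write $r_i=(A_i,S_i,B_i)$. We need two properties:
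\begin{itemize}
\item $A_j\se B_i$ for all $i\neq j$;
\item every element of $N$ has a side contained in some $A_i$.
\end{itemize}
If $N=\emptyset$, the only splitting star is empty. A tri-separation $u$ \emph{interlaces} $\sigma$ if every $A_i$ is contained in a side of $u$, and neither $u$ nor its inverse lies in $\sigma$. In that case no side of $u$ is contained in any $A_i$, since it would have to equal $A_i$.

\begin{lem}\label{interlace}
A tri-separation interlaces some splitting star if and only if it is not in $N$. If $u$ interlaces $\sigma$, then so does every tri-separation that crosses $u$.
\end{lem}
\begin{proof}
If $u$ interlaces $\sigma$, then $u\notin N$ by the second property above. Conversely, let $u\notin N$. Orient each edge of $\Tcal$ as a tri-separation whose first side lies in a side of $u$. Then $u$ interlaces the splitting star at any sink.

Now let $v$ cross $u$, where $u$ interlaces $\sigma$. No side of $v$ lies in an $A_i$, because $A_i$ lies in a side of $u$. As $v$ is nested with $r_i$, it follows that $A_i$ lies in a side of $v$. Since $v\notin N$, it interlaces $\sigma$.
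\end{proof}

\subsubsection*{Torsos}

The ground set $V$ of the \emph{torso} of $\sigma$ consists of $\bigcap_iB_i$ and new \emph{markers} $\ell_1,\dots,\ell_n$; for $\sigma=\emptyset$ it is $E$. A \emph{lift} of $W\se V$ is a set $X\se E$ that agrees with $W$ on $\bigcap_iB_i$, contains $A_i$ if $\ell_i\in W$, and avoids $A_i$ if $\ell_i\notin W$. Let $\lambda_\sigma(W)$ be the least value of $\lambda$ on a lift of $W$. The torso is the pair $(V,\lambda_\sigma)$, and $W$ is \emph{tight} if $\lambda_\sigma(W)\le2$.

For $e\in S_i$ and $X\supseteq A_i$, submodularity and $\lambda(A_i+e)=\lambda(A_i)$ give $\lambda(X+e)\le\lambda(X)$. Likewise, removing $e$ from a set that avoids $A_i$ does not increase $\lambda$. So the minimum is attained by the lift
\[
X_W:=(W\cap E)\ \cup\ \Big(\bigcup_{\ell_j\in W}\ov{A_j}\ -\bigcup_{\ell_i\notin W}\ov{A_i}\Big).
\]

Now let $\lambda$ come from a matroid $M$. We say that a minor $M_\sigma$ \emph{realises} the torso if its ground set consists of $\bigcap_iB_i$ and two elements $p_i,q_i$ of each $A_i$, and $\lambda_{M_\sigma}(W^\circ)=\lambda_\sigma(W)$ for all $W\se V$. Here $W^\circ$ arises from $W$ by replacing each $\ell_i$ with $p_i$ and $q_i$.

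We use Tutte's Linking Theorem \cite[Theorem~8.5.2]{Oxley}: for disjoint sets $F$ and $F'$ in a matroid, there is a minor on $F\cup F'$ in which $\lambda(F)$ equals the least value of $\lambda$ on a superset of $F$ that avoids $F'$.

\begin{lem}\label{minor}
Every torso of $M$ is realised by a minor of $M$.
\end{lem}
\begin{proof}
By Lemma~\ref{guts}, we can partition $\bigcup_iS_i$ into $\Gamma$ and $\Delta$ so that, for all $i$,
\[
\Gamma\cap S_i\se\cl(A_i)\cap\cl(B_i)\qquad\text{and}\qquad\Delta\cap S_i\se\cl^*(A_i)\cap\cl^*(B_i).
\]
Put $M':=M\backslash\Gamma/\Delta$. The connectivity of a bipartition does not change if we delete an element that is in the closure of the rest of its class, or contract one that is in the coclosure. Moreover, $e\in\cl(F)$ and $e\in\cl^*(F)$ persist in minors that retain $F+e$. This has two consequences.

First, $\lambda_{M'}(\hat W)=\lambda(X_W)$, where $\hat W$ arises from $W$ by replacing each $\ell_i$ with $A_i$. Indeed, each $e\in\Gamma\cup\Delta$ lies in the same class of $(X_W,E-X_W)$ as some $A_i$ with $e\in S_i$. Second, $\lambda_{M'}(F)=\lambda(F)$ for all $F\se A_i$. To see this, remove $S_i$ first, using $B_i$, and then the other $S_j$, using $A_j$.

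Pick distinct $p_1,q_1\in A_1$ and put $Y:=E(M')-A_1$. By the second consequence and 3-connectivity, the Linking Theorem gives a minor $M''$ of $M'$ on $Y\cup\{p_1,q_1\}$ with $\lambda_{M''}(Y)=2=\lambda_{M'}(Y)$. Now $M''|Y$ is a quotient of $M'|Y$, and $M'/A_1$ is a quotient of $M''/\{p_1,q_1\}$. Since
\[
r(M''|Y)-r(M''/\{p_1,q_1\})=2=r(M'|Y)-r(M'/A_1),
\]
neither quotient lowers the rank. Hence $M''|Y=M'|Y$ and $M''/\{p_1,q_1\}=M'/A_1$. In particular, $\lambda_{M''}$ and $\lambda_{M'}$ agree on the subsets of $Y$. So we can treat $A_2,\dots,A_n$ in turn in the same way, and we arrive at the desired minor $M_\sigma$.
\end{proof}

The proof also shows that $W^\circ$ has rank $r_{M'}(\hat W)-\sum_{\ell_i\in W}(r_{M'}(A_i)-2)$ in $M_\sigma$, which does not depend on any choices. So the torso is canonically a 2-polymatroid in which the markers are lines.

\subsubsection*{Statement of the main theorem}

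Recall that a subset of $V$ is \emph{basic} if it is a single marker or a thin subset of $E$.

\begin{thm}\label{structure}
Let $\sigma$ be a splitting star of $N$.
\begin{enumerate}
\item[(i)] If $\sigma$ is not interlaced, or if $|E|=6$, then its torso is quasi 4-connected.
\item[(ii)] If $\sigma$ is interlaced and $|E|\ge7$, then its torso has a ring with basic cells. If $\lambda$ comes from a matroid, this ring is a daisy or an anemone.
\end{enumerate}
\end{thm}

Theorem~\ref{main3} is contained in this. Theorem~\ref{main1} follows with Lemmas~\ref{thin} and~\ref{minor}, since a matroid on at most five elements has no tri-separation and is quasi 4-connected.

\subsection{Proof of (i)}

If $|E|=6$, then all sides of tri-separations have size two by Lemma~\ref{sides}. So only the empty star can be interlaced, and its torso $\lambda$ is quasi 4-connected. We may therefore assume that $\sigma$ is not interlaced.

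Let $W\se V$ be tight, so that $X:=X_W$ is tight. Recall that no thin set contains a set $\ov{A_i}$. If $E-X$ is thin, then all markers lie in $W$, and $V-W=E-X$ is basic. If $|X|\le1$ or $\ov X$ is thin, then no marker lies in $W$, and $W=X$ is basic.

Otherwise $X$ has a reduction $(A,S,B)$. For $\ell_j\in W$ we have $A_j\se X$, and for $\ell_i\notin W$ we have $X\se B_i$. By Lemma~\ref{reduction}, $A_j\se A$ and $A_i\se B$, respectively. As $(A,S,B)$ does not interlace $\sigma$, one of its sides equals some $A_i$. If $A=A_i$, then $A_i\se X\se\ov{A_i}$, and so $W=\{\ell_i\}$. If $B=A_i$, then likewise $V-W=\{\ell_i\}$.\qed

\subsection{Proof of (ii)}\label{sec:ii}

Let $s$ interlace $\sigma$. By Lemma~\ref{interlace}, $s$ is crossed by a tri-separation $t$ that also interlaces $\sigma$. Each $A_i$ lies in a corner of $s$ and $t$. Starting from the corner ring, subdivide cells as often as possible, subject to keeping each $A_i$ inside a cell. Call the resulting centred ring $\Phi$. Resolutions of a tri-separation that interlaces $\sigma$ split no $A_i$. Hence
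\begin{equation}\label{stuck}
\text{no cell of $\Phi$ can be subdivided along a tri-separation that interlaces $\sigma$.}
\end{equation}

\begin{lem}\label{cells}
Let $P$ be a large cell of $\Phi$.
\begin{enumerate}
\item For each $i$, either $A_i\se P$ or $P\se B_i$.
\item If $A_i\se P$, then $r_i$ is the reduction of $P$, and so $P\se\ov{A_i}$.
\item If $P$ contains no $A_i$, then $\ov P$ is thin and $P\se V$.
\item No tri-separation that interlaces $\sigma$ has $P^\perp$ inside a side.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Suppose that $A_i$ lies in another cell and that there is $e\in P\cap S_i$. Take a cut $(I,I')$ at $P$ with $A_i\se I$. Then $I+e$ is tight by Lemma~\ref{mono}(2). So $P$ can be subdivided into $\{e\}$ and $P-e$ by Lemma~\ref{subdiv}. As $e$ lies in no $A_j$, this contradicts the choice of $\Phi$.

(2) and (3). Suppose that $\ov P$ is not thin, and let $r$ be the reduction of $P$. We claim that $r\in\sigma$. By (1) and Lemma~\ref{reduction}, each $A_i$ lies in a side of $r$. The inverse of $r$ is not in $\sigma$, since $P^\perp$ contains a side of $s$ and so lies in no corner. Thus if $r\notin\sigma$, then $r$ interlaces $\sigma$. By Lemma~\ref{interlace}, it is then crossed by a tri-separation that interlaces $\sigma$. This contradicts~\eqref{stuck} and Corollary~\ref{nocross}, which proves the claim.

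If $A_i\se P$, then $\ov P\supseteq\ov{A_i}$ is not thin. The first side of $r$ contains $A_i$, so $r=r_i$. If $P$ contains no $A_i$, then $\ov P$ is thin by the claim, and $P\se V$ by (1).

(4). Suppose that $(X,U,Y)$ interlaces $\sigma$ and $P^\perp\se Y$. Then $X=Y^\perp\se(P^\perp)^\perp$. So $\ov P$ is not thin, and $(P^\perp)^\perp$ is some $A_i$. But no $A_i$ contains $X$.
\end{proof}

Let $\Phi'$ be the ring obtained from $\Phi$ by inserting the elements of the centre as cells. In $\Phi'$, replace the cell containing $A_i$ by $\{\ell_i\}$, for each $i$, and discard the singleton cells that are not in $V$. By Lemma~\ref{cells}, this gives a cyclically ordered partition $\Phi_\sigma$ of $V$ into basic sets. Each arc of $\Phi_\sigma$ has a lift that is an arc of $\Phi'$. So $\Phi_\sigma$ is a ring.

Now let $\lambda$ come from a matroid. By Lemma~\ref{dichotomy}, $\Phi'$ is an anemone or a daisy. If $W$ is a union of cells of $\Phi_\sigma$, then $X_W$ is a union of cells of $\Phi'$ by Lemma~\ref{cells}. So if $\Phi'$ is an anemone, then so is $\Phi_\sigma$.

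Suppose that $\Phi'$ is a daisy and that $W$ is tight. If $X_W$ is an arc, then so is $W$. Otherwise $X_W$ or its complement has at most two elements. Then $W$ or $V-W$ is a single marker, which is an arc, or consists of at most two elements of $M$. So $\Phi_\sigma$ is a daisy.\qed

\begin{rem}
If $\Phi'$ is an anemone, then all its singleton cells lie in the separators of both $s$ and $t$. So it has at least four large cells. After the singletons are added to one of these, the classification of flowers in~\cite{OSW} applies: the anemone is a paddle, a copaddle or spike-like. For graphs, the thickened $K_{3,m}$'s are paddles.
\end{rem}

\subsection{Proof of Theorem~\ref{main2}}

Let $M$ be a 3-connected matroid with $|E|\ge9$. Let $\sigma$ be an interlaced splitting star, with $s,t,\Phi,\Phi'$ as in Section~\ref{sec:ii}. A tri-separation \emph{splits} a cell if neither of its sides contains that cell.

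\begin{prop}\label{crown}
Either no tri-separation that interlaces $\sigma$ splits a large cell of $\Phi$, or the tri-separations that interlace $\sigma$ are the members of a crown and their inverses.
\end{prop}
\begin{proof}
Suppose that $u$ interlaces $\sigma$ and splits a large cell $P$, say $P\se Q_1$. By \eqref{stuck} and Lemma~\ref{cells}(4), the Key Lemma applies, and (b) holds since $|E|\ge9$. Put $K:=R_1$ and $K':=R_3$. These sets partition $E$. We have $Q_1^\perp=K'$, and if $Q_3$ is large, then $Q_3^\perp=K$.

Call a tri-separation \emph{special} if its sides are $K-z$ and $K'-m$ for some $z\in K$ and $m\in K'$. Then $s$, $t$ and $u$ are special, and their separators are distinct. A side determines a tri-separation, so distinct pairs $\{z,m\}$ that occur in this way are disjoint. It remains to show that every $v=(X,U,Y)$ that interlaces $\sigma$ is special.

If $v$ splits a large cell, this follows from the Key Lemma, since the only large cells are $Q_1$ and possibly $Q_3$. Otherwise we may assume $Q_1\se X$. Then $Y\se Q_1^\perp=K'$, and $Y\ne K'$ by Lemma~\ref{cells}(4).

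If $Q_3$ is a singleton, then $Y$ is one of the three 2-element subsets of $K'$. These are sides of $s$, $t$ and $u$. If $Q_3$ is large, then $Q_3\se Y$, since $Q_3\se X$ would give $Y\se K$. Also $Y\ne Q_3$, since otherwise $X=Q_3^\perp$, contrary to Lemma~\ref{cells}(4). So $Y$ is $Q_3\cup L_2$ or $Q_3\cup L_3$, which is a side of $t$ or $s$. In each case $v$ is special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
To each interlaced splitting star assign $\Phi'$ in the first case of Proposition~\ref{crown}, and the crown in the second. All sets listed in the theorem are tight.

Conversely, let $X$ be tight, and suppose that neither $X$ nor $E-X$ is a segment or cosegment. Then both have at least three elements, and by Lemmas~\ref{thin} and~\ref{reduction}, $X$ is a resolution of a tri-separation $u$. If $u\in N(M)$, we have~(2). Otherwise $u$ interlaces some splitting star. If that star was assigned a crown, we have~(4). If it was assigned $\Phi'$, then $X$ is a union of cells, and Lemma~\ref{dichotomy} gives~(3).
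\end{proof}

\begin{eg}
Crowns can be arbitrarily large. For $n\ge3$, the matroid $\Theta_n$ of~\cite{OSV} is the disjoint union of a cosegment $K=\{z_1,\dots,z_n\}$ and a segment $K'=\{m_1,\dots,m_n\}$. Here $m_i\in\cl(K-z_j)$ exactly when $i=j$, and dually $z_i\in\cl^*(K'-m_j)$ exactly when $i=j$. By Lemma~\ref{guts}, the partitions $(K-z_i,\{z_i,m_i\},K'-m_i)$ are tri-separations, and they cross pairwise. The case $n=3$ is $M(K_4)$.
\end{eg}

\subsection{Comparison with graphs}\label{sec:graphs}

Let $G$ be a 3-connected simple graph. In~\cite{CK}, a \emph{tri-separation of $G$} is a pair $(V_1,V_2)$ of incomparable vertex sets with union $V(G)$ that has the following two properties. Its \emph{separator}, formed by $V_1\cap V_2$ and the edges between $V_1-V_2$ and $V_2-V_1$, has size three. Each vertex in $V_1\cap V_2$ has at least two neighbours in each $V_i$. It is \emph{nontrivial} if both $G[V_i]$ contain cycles, and \emph{strong} if no vertex in its separator has degree three. The order is given by $(V_1,V_2)\le(V_1',V_2')$ if $V_1\se V_1'$ and $V_2\supseteq V_2'$. We quote three facts from \cite[Chapter~1]{CK}.
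\begin{enumerate}
\item[(G1)] A tri-separation of $G$ is trivial only if some $V_i$ is a singleton.
\item[(G2)] The edges in the separator of a nontrivial tri-separation form a matching.
\item[(G3)] A nontrivial tri-separation lies in the set $N(G)$ that defines the decomposition of~\cite{CK} if and only if it is strong and nested with all strong nontrivial tri-separations.
\end{enumerate}

We regard edge sets as subgraphs, and write $c(X)$ for the number of components of $X$. For a bipartition $(X,Y)$ of $E(G)$, the cycle matroid satisfies
\begin{equation}\label{formula}
\lambda(X)=|V(X)\cap V(Y)|-c(X)-c(Y)+1 .
\end{equation}

\begin{lem}\label{graphtight}
If $X$ is tight and $|X|,|Y|\ge2$, then $X$ and $Y$ are connected and share exactly three vertices, or one of them is a matching.
\end{lem}
\begin{proof}
Let $H$ be the bipartite multigraph on the components of $X$ and of $Y$, with one edge for each common vertex. By~\eqref{formula} it has cycle rank two, and it is connected and bridgeless as $G$ is 2-connected. So $H$ consists of two cycles sharing a node, or of three internally disjoint paths between two nodes.

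Since $G$ is 3-connected, the nodes of degree two are single edges of $G$, and no two of them are adjacent in $H$. So either $H$ has two nodes joined by three parallel edges, or one of its two classes consists of nodes of degree two.
\end{proof}

\begin{prop}\label{graphs}
Map $(V_1,V_2)$ to the partition $(A,S,B)$ of $E(G)$ with $A=E(G[V_1])-E(G[V_2])$ and $B=E(G[V_2])-E(G[V_1])$. This is an order-isomorphism from the nontrivial tri-separations of $G$ onto the tri-separations of $M(G)$. It identifies $N(G)$ with the strong elements of $N(M(G))$.
\end{prop}
\begin{proof}
Let $(V_1,V_2)$ be nontrivial. By Menger's theorem, each component of $G[V_i-V_{3-i}]$ is incident with all three elements of the separator. With (G2), it follows that $A$ and $B$ are connected with $V(A)=V_1$ and $V(B)=V_2$. The subgraph $B\cup S$ is $G[V_2]$ with the separator edges attached as pendant edges, and it shares three vertices with $A$. So $\lambda(A)=2$.

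The set $\cl(A)-A$ consists of the edges inside $V_1\cap V_2$, and $\cl^*(A)-A$ consists of the bridges of $B\cup S$. To get $\partial A=S$, it remains to see that $G[V_2]$ has no bridge $e$. Otherwise some component of $G[V_2]-e$ contains or is incident with at most one element of the separator. By Menger's theorem, this component has no vertex outside $V_1$. So it is a single vertex of $V_1\cap V_2$ with only one neighbour in $V_2$, a contradiction. By symmetry, $(A,S,B)$ is a tri-separation of $M(G)$. Since $V_1=V(A)$ and $V_2=V(B)$, the map is injective, and it preserves and reflects the order.

For surjectivity, let $(A,S,B)$ be a tri-separation of $M(G)$. If $A$ were a matching, it would be an independent flat with $r^*(A)=2$. Then $\ov A$ would be a cosegment, contrary to Lemmas~\ref{sides} and~\ref{thin}. So neither $A$ nor $B$ is a matching. By Lemma~\ref{graphtight}, each resolution and its complement are connected and share exactly three vertices. Put $V_1:=V(A)$ and $V_2:=V(B)$.

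Let $e\in S$. If $e\in\cl(A)$, then $e\in\cl(B)$ by Lemma~\ref{guts}, so $e$ lies inside $V_1\cap V_2$. Otherwise $e=vw$ with $v\in V_1$ and $w\notin V_1$. Adding $e$ to $A$ makes $w$ a shared vertex, so $v$ ceases to be one. Thus $e$ is the only edge at $v$ outside $A$. Hence $v\notin V_2$, and $w\in V_2$ as $B+e$ is connected.

It follows that $V_1\cup V_2=V(G)$, and that the separator of $(V_1,V_2)$ is in bijection with the three vertices shared by $A$ and $B\cup S$. No edge of $A$ lies inside $V_2$, as it would be in $\cl(B)$. No vertex of $V_1\cap V_2$ has just one neighbour in $V_1$, as the corresponding edge of $A$ would be in $\cl^*(B)$. The same holds with the sides exchanged. So $(V_1,V_2)$ is a tri-separation of $G$ that maps to $(A,S,B)$, and it is nontrivial by (G1).

The last assertion now follows from (G3), since the elements of $N(G)$ are nested with all tri-separations of $G$.
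\end{proof}

\chap{Outlook}\label{ch3}

The theorem of~\cite{CK} also covers infinite graphs, whereas ours is proved for finite matroids only. For 2-separations, the step to infinite matroids was made in~\cite{ADP}.

\begin{oprob}
Do the totally-nested tri-separations of every infinite 3-connected matroid form a tree with torsos as in Theorem~\ref{main1}?
\end{oprob}

Our proof uses that, among 3-separations, uncrossing can fail only at corners with at most one element. For separations of higher order this is no longer so, and we have no exact result there. The theorems for graphs in \cite{KP,BCKP} suggest what one might hope for.

\begin{oprob}
Is there an analogue of Theorems~\ref{main1} and~\ref{main2} for 4-connected matroids?
\end{oprob}

\end{document}
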